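\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}

\title{Multiplicative recurrence along linear patterns via geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{CMT}, Charamaras, Mountakis and Tsinas determine the quadruples $(a,b,c,d)$ for which every unimodular completely multiplicative function takes nearly equal values at $an+b$ and $cn+d$ for a set of $n$ of positive upper logarithmic density. Leung and T\'afula \cite{LT} found an elementary proof, based on a recursive construction of cliques in a graph attached to the pattern. We give a shorter, self-contained proof. Our cliques are the sets $\{q^M-q^{M-e}: e\in E\}$, where $q$ is idempotent modulo $a$ and $E$ is a special set of the kind used by Heath-Brown, and the clique property is checked by summing a geometric series. We also give a short proof of the theorem of \cite{CMT} on pairs of functions, with positive lower density in place of positive upper logarithmic density.
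\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S: intro}

Recurrence for actions of the semigroup $(\N,\times)$ goes back to Bergelson \cite{Bergelson}. The simplest such actions are rotations of the unit circle $\mathbb{S}^1$ by a completely multiplicative function $f\colon\N\to\mathbb{S}^1$. For these rotations, recurrence along the ratios $(an+b)/(cn+d)$ means that
\begin{equation}\label{E: liminf}
\liminf_{n\to\infty}|f(an+b)-f(cn+d)|=0.
\end{equation}
Klurman and Mangerel \cite{KM} proved \eqref{E: liminf} for the pair $(n+1,n)$. Donoso, Le, Moreira and Sun \cite{DLMS} proved it when $a=c$ and $a$ divides one of $b,d$, which left open patterns such as $(6n+3,6n+2)$. Charamaras, Mountakis and Tsinas \cite{CMT} then found the exact condition on $a,b,c,d$. The purpose of this article is to give a short proof of their theorem.

\subsection{Results on completely multiplicative functions}
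We write $\M$ for the set of completely multiplicative functions $f\colon\N\to\mathbb{S}^1$.

\begin{theorem}\label{T: main}
For $a,c\in\N$ and $b,d\in\Z$ with $(a,b,c,d)=1$, the following three statements are equivalent.
\begin{enumerate}
\item The set
$$\A(f,\e):=\{n\in\N : |f(an+b)-f(cn+d)|<\e\}$$
has positive upper logarithmic density whenever $f\in\M$ and $\e>0$.
\item Every $f\in\M$ satisfies \eqref{E: liminf}.
\item We have $a=c$, and either $b=d$ or $a\mid bd$.
\end{enumerate}
When they hold, the lower density of $\A(f,\e)$ is bounded below by a positive constant depending only on $a,b,d$ and $\e$.
\end{theorem}

The equivalence is \cite[Theorem 1.1]{CMT}. The strengthening to lower density is due to Leung and T\'afula \cite[Theorem 1.2]{LT}, whose proof is the simplest that we know of. We compare it with ours in Section \ref{SS: strategy}.

A similar elementary argument applies to two different functions.

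\begin{theorem}\label{T: pairs}
If $a\in\N$, $f,g\in\M$ and $\e>0$, then
$$\A(f,g,\e):=\{n\in\N : |f(an+1)-g(an)|<\e\}$$
has positive lower density.
\end{theorem}

This improves on \cite[Theorem 1.2]{CMT}, which gives positive upper logarithmic density.

\subsection{Multiplicative recurrence for general systems}
A \emph{multiplicative system} is a probability space $(\Omega,\mathcal{B},\mu)$ with measure-preserving maps $T_n$, $n\in\N$, such that $T_{mn}=T_m\circ T_n$. Our proof of Theorem \ref{T: main} also yields the following result of Leung and T\'afula (see \cite[Theorem 1.1 and the remark after Theorem 1.2]{LT}). Recurrence for finitely generated systems was obtained in \cite[Theorem 1.5]{CMT}.

\begin{theorem}\label{T: systems}
Suppose that $a\in\N$, $b,d\in\Z$, $(a,b,d)=1$, and either $b=d$ or $a\mid bd$. If $B$ is a set of positive measure in a multiplicative system, then the set of $n\in\N$ with
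$$\mu\big(T_{an+b}^{-1}B\cap T_{an+d}^{-1}B\big)>0$$
has positive lower density.
\end{theorem}

\subsection{An open question}
The constant that our proof gives in Theorem \ref{T: main} is very small, and at least exponential decay in $1/\e$ is unavoidable. Indeed, take the pair $(n+1,n)$, an integer $k\geq2$, and $f(n)=\exp(2\pi i\,\nu_2(n)/k)$, where $\nu_2$ is the $2$-adic valuation. Then $\A(f,4/k)$ consists of those $n$ with $k\mid\nu_2(n(n+1))$, and its density is $1/(2^k-1)$.

\begin{question}
Under condition (3) of Theorem \ref{T: main}, is there $C=C(a,b,d)$ such that $\A(f,\e)$ has lower density at least $\exp(-C/\e)$ for all $f\in\M$ and $0<\e<1$?
\end{question}

\subsection{Proof strategy}\label{SS: strategy}
The hard implication in Theorem \ref{T: main} is $(3)\Rightarrow(1)$. In \cite{CMT} it is deduced from Tao's theorem on two-point correlations \cite{Tao}, concentration estimates for pretentious functions, and averages over multiplicative F{\o}lner sequences. The recent work of Leung \cite{Leung} and Tardy \cite{Tardy} on the finer distribution of such values also relies on Tao's theorem.

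Leung and T\'afula \cite{LT} showed that no analytic input is needed. It suffices to find arbitrarily large \emph{cliques}, meaning finite sets $X\subset\N$ in which every ratio $y/x$ with $x<y$ has the form $(an+b)/(an+d)$, and then to apply the pigeonhole principle to the values of $f$ on a clique. We keep this outline. The work lies in producing the cliques. In \cite[Lemma 3.2 and Proposition 3.1]{LT}, three substitutions reduce the problem to the triples $(a,b,d)=(B(B-1),B,B-1)$. An induction then shows that every interval of a certain length $H_k$ contains a clique of size $k$. Its step locates a clique in an interval determined by $M_k=\prod_{h\leq H_k}(Bh+1)$, dilates it by $B$, shifts it by a multiple of $(M_k+H_k)!$, adds a vertex, and checks the old and the new edges by separate computations.

We replace this construction with one identity. If $a\mid bd$, there is an idempotent $q$ modulo $a$ such that the ratios $(m+1)/m$ with $m\equiv-q\pmod a$ have the required form. For the residue $m\equiv-1$, large cliques $E$ are easy to find, because one can always adjoin the point $0$ to a set of negative integers. The map $e\mapsto1-q^{-e}$ then turns the residue $-1$ into the residue $-q$. Indeed, it sends the pair $jh,(j+1)h$ to a pair with ratio
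$$\frac{1-q^{-(j+1)h}}{1-q^{-jh}}=\frac{m+1}{m},\qquad\text{where } m=q^h+q^{2h}+\dots+q^{jh}\equiv jq\pmod a.$$
This is Proposition \ref{P: geometric}, and to our knowledge it is new.

For $(2)\Rightarrow(3)$ we use the same obstructions as \cite{CMT}, namely $n^{it}$ and modified Dirichlet characters. Here too a single identity covers the three cases that are treated separately in \cite[Proposition 3.3]{CMT}.

Theorem \ref{T: main} is proved in Sections \ref{S: background}--\ref{S: conclusion}. Theorems \ref{T: pairs} and \ref{T: systems} are proved in Sections \ref{S: pairs} and \ref{S: systems}.

\subsection{Notational conventions}
Throughout, $\N=\{1,2,\ldots\}$, and $\nu_p$ is the $p$-adic valuation on $\Q$, with $\nu_p(0)=\infty$. In any set defined through $an+b$ and $cn+d$, we discard the finitely many $n$ for which one of these numbers is not positive. Each $f\in\M$ is extended to $\Q_{>0}$ by $f(y/x)=f(y)/f(x)$, so that $|f(y)-f(x)|=|f(y/x)-1|$.

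\section{Background material on density and special sets}\label{S: background}

\subsection{Density}
The \emph{lower density} and the \emph{upper logarithmic density} of $\A\subset\N$ are
$$\underline{d}(\A):=\liminf_{N\to\infty}\frac{|\A\cap[1,N]|}{N}\qquad\text{and}\qquad
\overline{d}_{\log}(\A):=\limsup_{N\to\infty}\frac1{\log N}\sum_{n\in\A,\ n\leq N}\frac1n.$$
By partial summation, $\overline{d}_{\log}(\A)\geq\underline{d}(\A)$.

\begin{lemma}\label{L: counting}
Let $\A\subset\N$, $u_1,\ldots,u_J\in\N$ and $v_1,\ldots,v_J\in\Z$, and put $u=\max_j u_j$. If for every large $t\in\N$ one of the numbers $u_jt+v_j$ lies in $\A$, then $\underline{d}(\A)\geq1/(Ju)$.
\end{lemma}

\begin{proof}
All but $O(1)$ of the integers $1\leq t\leq N/u$ produce an element of $\A\cap[1,N]$, and each element comes from at most $J$ values of $t$.
\end{proof}

\subsection{Special sets}
Fix $a\in\N$.

\begin{definition}
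Let $r\in\Z$. A finite set $X\subset\Z$ is \emph{$r$-special} if
$$\frac{x}{y-x}\in r+a\Z\qquad\text{for all } x<y \text{ in } X.$$
Its \emph{period} is $L:=a\prod_{x<y}(y-x)$, where the product runs over the pairs in $X$.
\end{definition}

Translating $X$ by $L$ changes each quotient $x/(y-x)$ by a multiple of $a$. Therefore
\begin{equation}\label{E: translation}
\text{if $X$ is $r$-special with period $L$, then $X+Lt$ is $r$-special for every $t\in\Z$.}
\end{equation}

For $a=1$ and $X\subset\N$, the definition says that $y-x=(x,y)$ for all $x<y$ in $X$. Such sets were introduced by Heath-Brown \cite{HB}, and Hildebrand \cite{Hil85} used them to find consecutive integers in sets with multiplicative structure. The next lemma is the well-known construction of these sets, with the modulus $a$ carried along.

\begin{lemma}\label{L: special}
There are $(-1)$-special subsets of $\N$ of every finite size.
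\end{lemma}

\begin{proof}
A singleton is $(-1)$-special. Given a $(-1)$-special set, move it into the negative integers by \eqref{E: translation} and adjoin $0$. The larger set is $(-1)$-special, since $x/(0-x)=-1$. Now move it into $\N$ by \eqref{E: translation}.
\end{proof}

\section{Necessary conditions for multiplicative recurrence}\label{S: necessity}

The following proposition is the implication $(2)\Rightarrow(3)$ of Theorem \ref{T: main}.

\begin{proposition}\label{P: necessity}
Let $a,c\in\N$ and $b,d\in\Z$ with $(a,b,c,d)=1$. If condition (3) fails, then \eqref{E: liminf} fails for some $f\in\M$.
\end{proposition}

\begin{proof}
If $a\neq c$, take $f(n)=n^{it}$ with $t=\pi/\log(a/c)$. Then $f(an+b)/f(cn+d)\to-1$.

It remains to treat the case $a=c$, $b\neq d$ and $a\nmid bd$. Here $bd\neq0$, and some prime $p$ satisfies $\nu_p(a)>\nu_p(bd)$. Since $p\mid a$ and $(a,b,d)=1$, we may assume by symmetry that $p\nmid d$. Put $s=\nu_p(b-d)$ and consider the homomorphism
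$$\psi\colon\Q^\times\to G:=\Z\times(\Z/p^{s+1}\Z)^\times,\qquad \psi(p^jw)=(j,\ w\bmod p^{s+1})\quad\text{for }\nu_p(w)=0.$$
Its kernel is $\{z:\nu_p(z-1)>s\}$, which does not contain $b/d$. The group $G$ is a direct product of cyclic groups, each of which embeds in $\mathbb{S}^1$. Hence there is a homomorphism $\chi\colon G\to\mathbb{S}^1$ such that $f:=\chi\circ\psi$ satisfies $f(b/d)\neq1$. Now
\begin{equation}\label{E: identity}
\frac{an+b}{an+d}=\frac bd\left(1+\frac ab\cdot\frac{(d-b)n}{an+d}\right).
\end{equation}
Since $\nu_p(a/b)\geq1$ and $p\nmid an+d$, the factor in parentheses lies in the kernel of $\psi$. Thus $f(an+b)/f(an+d)=f(b/d)\neq1$ for all $n$, and the restriction of $f$ to $\N$ is the required function.
\end{proof}

The identity \eqref{E: identity} is a form of the congruence $b(an+d)\equiv d(an+b)$, which is used in the proof of \cite[Proposition 3.3]{CMT} when $p=2$ and $bd$ is odd.

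\section{Special sets from geometric series}\label{S: geometric}

We now come to the main step.

\begin{proposition}\label{P: geometric}
Let $q\geq2$ be an integer with $q^2\equiv q\pmod a$. Then there are $(-q)$-special subsets of $\N$ of every finite size.
\end{proposition}

\begin{proof}
By Lemma \ref{L: special}, there is a $(-1)$-special set $E\subset\N$ of the required size. Put $M=\max E$ and
$$x_e:=q^M-q^{M-e}\qquad(e\in E).$$
These are positive integers, strictly increasing with $e$. If $e<e+h$ are elements of $E$, then $e=jh$ for a positive integer $j\equiv-1\pmod a$. Every positive power of $q$ is congruent to $q$ modulo $a$, so
$$\frac{x_e}{x_{e+h}-x_e}=\frac{q^{(j+1)h}-q^h}{q^h-1}=q^h+q^{2h}+\dots+q^{jh}\equiv jq\equiv-q\pmod a.$$
Hence $\{x_e:e\in E\}$ is $(-q)$-special.
\end{proof}

For instance, let $a=6$, $q=4$ and $E=\{5,6\}$. We obtain the set $\{4092,4095\}$, and $4095/4092=(6n+3)/(6n+2)$ with $n=227$.

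\section{Completing the proof of Theorem \ref{T: main}}\label{S: conclusion}

We state the remaining step for a general set $R$ of ratios, so that it also covers Theorem \ref{T: systems}.

\begin{proposition}\label{P: density}
Let $a\in\N$ and $b,d\in\Z$ satisfy $b>d$, $(a,b,d)=1$ and $a\mid bd$. Let $k\geq2$ and $R\subset\Q_{>0}$, and suppose that any $k$ distinct positive integers include two, $x<y$, with $y/x\in R$. Then the lower density of
$$\A:=\Big\{n\in\N:\frac{an+b}{an+d}\in R\Big\}$$
is at least a positive constant depending only on $a,b,d$ and $k$.
\end{proposition}

\begin{proof}
A prime dividing $a$ divides exactly one of $b$ and $d$, so $(a,b-d)=1$. Choose $q\geq2$ with
$$(b-d)q\equiv-d\pmod a.$$
Then $(b-d)(q-1)\equiv-b$, so $(b-d)^2q(q-1)\equiv bd\equiv0$, and therefore $q^2\equiv q\pmod a$. By Proposition \ref{P: geometric}, there is a $(-q)$-special set $X\subset\N$ of size $k$. Let $L$ be its period.

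Let $x<y$ be in $X$ and let $t\in\N$. By \eqref{E: translation}, the number $m=(x+Lt)/(y-x)$ is a positive integer congruent to $-q$ modulo $a$. Hence $(b-d)m=an+d$ for an integer $n=n_{x,y}(t)$, and
$$\frac{an+b}{an+d}=\frac{m+1}{m}=\frac{y+Lt}{x+Lt}.$$
Each $n_{x,y}(t)$ has the form $ut+v$, with $u\in\N$ and $v\in\Z$ independent of $R$. Applying the hypothesis on $R$ to the set $X+Lt$, we see that for every large $t$ one of the $\binom k2$ numbers $n_{x,y}(t)$ lies in $\A$. Lemma \ref{L: counting} finishes the proof.
\end{proof}

The passage from $(an+b)/(an+d)$ to $(m+1)/m$ above is the first of the three substitutions in \cite[Lemma 3.2]{LT}, where the idempotent $1-q$ also appears.

\begin{proof}[Proof of Theorem \ref{T: main}]
A set of positive upper logarithmic density is infinite, so $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is Proposition \ref{P: necessity}.

Assume (3). If $b=d$, then $\A(f,\e)$ contains all large $n$. Otherwise $a\mid bd$, and by symmetry we may assume that $b>d$. Fix an integer $k\geq2$ with $2\pi/k<\e$. Among any $k$ points of $\mathbb{S}^1$, two are at distance at most $2\pi/k$. Hence Proposition \ref{P: density} applies to
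$$R=\{z\in\Q_{>0}:|f(z)-1|<\e\},$$
for which $\A=\A(f,\e)$. This proves the last assertion of the theorem, and (1) follows because $\overline{d}_{\log}\geq\underline{d}$.
\end{proof}

\section{Two multiplicative functions}\label{S: pairs}

Hildebrand \cite{Hil91} proved that every $f\in\M$ of finite order satisfies $f(n)=f(n+1)=1$ for some $n$, and Dietzel \cite{Dietzel} gave a short Ramsey-theoretic proof. We borrow from this line of work the idea of looking for three numbers $h$, $mh$, $(m+1)h$ of the same colour. We need only the triangle case of Ramsey's theorem \cite{Ramsey}: if the two-element subsets of $\N$ are coloured with finitely many colours, then there are $i<j<l$ such that $\{i,j\}$, $\{j,l\}$ and $\{i,l\}$ have the same colour.

\begin{proof}[Proof of Theorem \ref{T: pairs}]
Suppose that $\A=\A(f,g,\e)$ has lower density $0$. We first construct integers $s_1<s_2<\cdots$ such that
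\begin{equation}\label{E: avoid}
n_{ijl}:=\frac{s_l-s_j}{a(s_j-s_i)}\in\N\setminus\A\qquad\text{for all } i<j<l.
\end{equation}
Take $s_1=1$ and $s_2=2$. Given $s_1,\ldots,s_{l-1}$, put $L=a\prod_{i<j<l}(s_j-s_i)$ and try $s_l=s_{l-1}+Lt$ with $t\in\N$. For $i<j<l$ we have
$$n_{ijl}=\frac{L}{a(s_j-s_i)}\,t+\frac{s_{l-1}-s_j}{a(s_j-s_i)}.$$
The coefficient of $t$ is a positive integer. The constant term is $0$ if $j=l-1$, and is otherwise a positive integer by induction. Since $\underline{d}(\A)=0$, Lemma \ref{L: counting} provides a $t$ for which none of these finitely many numbers lies in $\A$. This completes the construction.

Partition $\mathbb{S}^1$ into finitely many arcs of length less than $\e/2$. For $i<j$, colour $\{i,j\}$ by the ordered pair of arcs containing $f(s_j-s_i)$ and $g(s_j-s_i)$. Let $i<j<l$ be given by Ramsey's theorem, and put $h=s_j-s_i$ and $n=n_{ijl}$. Then $s_l-s_j=anh$ and $s_l-s_i=(an+1)h$, so
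$$|f(an+1)-1|=|f(s_l-s_i)-f(h)|<\frac\e2\qquad\text{and}\qquad|g(an)-1|=|g(s_l-s_j)-g(h)|<\frac\e2.$$
Thus $n\in\A$, contrary to \eqref{E: avoid}.
\end{proof}

\section{Recurrence for general multiplicative systems}\label{S: systems}

\begin{proof}[Proof of Theorem \ref{T: systems}]
The case $b=d$ is trivial, so by symmetry we may assume that $b>d$ and $a\mid bd$. Since the maps $T_n$ preserve $\mu$, the quantity $\mu(T_x^{-1}B\cap T_y^{-1}B)$ is unchanged when $x$ and $y$ are multiplied by the same positive integer. It therefore depends only on $y/x$. Let $R$ be the set of ratios for which it is positive, and fix an integer $k>1/\mu(B)$. Among any $k$ sets of measure $\mu(B)$, two meet in a set of positive measure. Hence Proposition \ref{P: density} applies to $R$ and gives the result.
\end{proof}

\begin{remark}
Proposition \ref{P: density} applies in the same way to $R=\{z:|f_j(z)-1|<\e\text{ for all }j\leq\ell\}$, where $f_1,\ldots,f_\ell\in\M$, by the pigeonhole principle in $(\mathbb{S}^1)^\ell$. This recovers the simultaneous approximation statement that was posed as \cite[Conjecture 2]{CMT} and proved in \cite{LT}.
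\end{remark}

\end{document}
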